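\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}

\newcommand{\hexstate}[3]{
\begin{scope}[xshift=#1cm]
\begin{scope}
\clip (0,0) circle (1);
\foreach \t in {90,210,330} {\fill[red] (\t:1) circle (0.45);}
\foreach \t in {#2} {\draw[red, line width=7.5pt] (\t:0.85) -- (\t+120:0.85);}
\foreach \t in {90,210,330} {\fill[gray!30] (\t:1) circle (0.42);}
\foreach \t in {#2} {\draw[gray!30, line width=5.8pt] (\t:0.85) -- (\t+120:0.85);}
\end{scope}
\draw (0,0) circle (1);
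\draw (90:1.2) node {$v_0$} (210:1.25) node {$v_1$} (330:1.25) node {$v_2$};
\draw (0,-1.4) node {#3};
\end{scope}}

\begin{document}

\title{Digital creation and annihilation by simplicial collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mathews' theorem that every map in a sutured quadrangulated field theory factors into digital creation and annihilation operators. We store bits on the edges of a triangulation, and collapse the triangulation onto a spine; each step of the collapse is an annihilation. The proof works for arbitrary quadrangulations of source and target, and uses only annihilation operators acting on at most three bits.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bits on the edges of a graph}

A \emph{sutured quadrangulated field theory}, or SQFT, assigns $\Z_2$-vector spaces to surfaces with signed boundary points, vectors to systems of curves on these surfaces, and linear maps to \emph{decorated morphisms} between them. Cutting a surface into $n$ squares identifies its vector space with the span of the $n$-bit strings. Mathews introduced these theories in \cite{Itsy}, building on work of Honda--Kazez--Mati\'{c} \cite{HKM}. His main result is the following.

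\begin{thm}[{\cite[theorem 1.1]{Itsy}}]
\label{thm:main}
In any SQFT, the linear map of any decorated morphism can be written as a composition of digital creation operators and general digital annihilation operators.
\end{thm}

We prove this directly from the axioms. The idea is to keep the bits on the edges of an arbitrary graph in the target surface, each bit recording whether its edge is present. A decorated morphism gives one such graph, and a quadrangulation of the target gives another, its spine. Take a triangulation containing both. Creation operators pass from the first graph up to the triangulation, and annihilation operators collapse the triangulation down to the second.

The argument gives a little more than was asked (theorem \ref{thm:precise}). Both quadrangulations may be prescribed in advance, all creations come before all annihilations, and no annihilation involves more than three bits.

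\subsection{Digital creation and annihilation}
\label{sec:operators}

Let $\bV$ be the $\Z_2$-vector space with basis $\0, \1$; the zero vector is written $0$. We often drop tensor signs, so that $\1\0$ means $\1 \otimes \0$.

The \emph{digital creation operators} are $x \mapsto x \otimes \0$ and $x \mapsto x \otimes \1$. The \emph{digital annihilation operators} $a_\0, a_\1 : \bV \otimes \bV^{\otimes n} \To \bV^{\otimes n}$, for $n \geq 0$, are defined on strings of bits $x = x_1 \cdots x_n$ by
\begin{align*}
a_\0 (\0 \otimes x) &= x, & a_\0 (\1 \otimes x) &= \sum_{i \, : \, x_i = \0} x^{(i)}, \\
a_\1 (\1 \otimes x) &= x, & a_\1 (\0 \otimes x) &= \sum_{i \, : \, x_i = \1} x^{(i)},
\end{align*}
where $x^{(i)}$ is $x$ with its $i$th bit flipped. A \emph{general} digital annihilation operator acts as $a_\0$ or $a_\1$ on some of the factors of a tensor power, and as the identity on the rest. As in \cite{Itsy}, factors are indexed by unordered sets (of squares, or of edges), and any factor may be the one created or annihilated.

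\subsection{Collapse mechanics}

The smallest interesting example already shows the method. Take a hexagon with alternately signed vertices, and let $e_0, e_1, e_2$ be the sides of the triangle spanned by its negative vertices. A long diagonal cuts the hexagon into two squares, whose negative diagonals are two of the $e_i$. Suppose we wish to pass from the quadrangulation which uses $e_0, e_1$ to the one which uses $e_1, e_2$. We first add $e_2$, marked as absent: this creates a $\0$. We then collapse the triangle from its side $e_0$, which turns out to apply $a_\0$. So the change of basis is $x \mapsto a_\0(x \otimes \0)$, that is,
\[
\0\0 \mapsto \0\0, \qquad \0\1 \mapsto \1\0, \qquad \1\0 \mapsto \1\0 + \0\1, \qquad \1\1 \mapsto \1\1.
\]
In general there are more triangles to collapse, and afterwards some leaves and subdivision points to remove.

\subsection{Sutured TQFT and earlier work}

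The motivating example of an SQFT is the sutured Floer homology of products $\Sigma \times S^1$, with the gluing maps of \cite{HKM}; see \cite[theorem 1.2]{Itsy}. No Floer theory is needed here.

The proof in \cite{Itsy} decomposes a non-confining decorated morphism into creations, gluings, folds and zips. It repairs the quadrangulation after each fold or zip by collapsing squares, and computes the effect of a collapse at a vertex of arbitrary valence by iterated bypass surgery. Confining morphisms are treated separately, using a vanishing theorem of Massot \cite{Massot}. Our proof treats all morphisms at once. It needs no decomposition of morphisms, no quadrangulation adapted to given sutures, and no appeal to Massot's theorem. Its three local computations (lemma \ref{lem:moves}) correspond to the cases of valence at most three in the square collapse formula of \cite[section 8.7]{Itsy}, and are checked by inspection. In exchange our factorisations are usually longer than those of \cite{Itsy}, where a fold costs a single operator.

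Fink \cite{Fink} constructed a sutured TQFT from exterior algebras of relative homology groups, and showed that over $\Z_2$ it is equivalent to that of \cite{HKM}. One could also approach theorem \ref{thm:main} by factoring his gluing maps algebraically. That route requires constructing the model, proving that gluing respects its contact elements, and proving a uniqueness theorem. We use no model.

Several of our ingredients are borrowed. The two relations of section \ref{sec:relations} appear in \cite{HKM, Itsy}, and bypasses are due to Honda \cite{Honda}; we reprove both relations, the second by a variant of the hexagon argument of \cite[section 8.4]{Itsy}. The spine of a quadrangulation was introduced by Mathews in \cite{Twisty}, to study Heegaard diagrams. Encoding systems of curves by spanning subgraphs is familiar from Tait graphs in knot theory (e.g. \cite{Thistlethwaite}), and simplicial collapse is due to Whitehead \cite{Whitehead}. What we add is the observation that collapsing a common triangulation produces the whole factorisation.

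\subsection{Structure of this paper}

Section \ref{sec:SQFT} recalls the definitions and derives two relations from the axioms. Section \ref{sec:graphs} describes quadrangulations and decorated morphisms by graphs. Section \ref{sec:collapse} carries out the collapse and proves the theorem. We take for granted only standard facts about triangulations and regular neighbourhoods in surfaces \cite{RS}.

\section{Occupied surfaces, sutures and SQFT}
\label{sec:SQFT}

\subsection{Definitions}

All the notions in this subsection are from \cite{Itsy}.

An \emph{occupied surface} $(\Sigma,V)$ is a compact oriented surface $\Sigma$ without closed components, together with a finite set of \emph{vertices} $V = V_+ \sqcup V_- \subset \partial \Sigma$, which meets every boundary circle and alternates in sign around it. The vertices cut $\partial \Sigma$ into \emph{boundary edges}. Discs with two, four and six vertices are called the \emph{vacuum}, the \emph{square} and the \emph{hexagon}.

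A \emph{set of sutures} is a properly embedded $1$-manifold $\Gamma$, with one endpoint inside each boundary edge, which divides $\Sigma$ into compact subsurfaces $R_+ \supset V_+$ and $R_- \supset V_-$ lying on opposite sides of each component of $\Gamma$. Thus $\Gamma$ is determined by its \emph{negative region} $R_-$. Its \emph{Euler class} is $e(\Gamma) = \chi(R_+) - \chi(R_-)$.

A square has two \emph{basic} sets of sutures, labelled $\0$ and $\1$ (figure \ref{fig:basic}). For $\0$, the negative region consists of a small disc at each negative corner. For $\1$, these two discs are joined by a band.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\fill[gray!30] (0,1) -- (0,0.5) arc (-90:0:0.5) -- cycle;
\fill[gray!30] (1,0) -- (1,0.5) arc (90:180:0.5) -- cycle;
\draw[thick, red] (0,0.5) arc (-90:0:0.5);
\draw[thick, red] (1,0.5) arc (90:180:0.5);
\fill[gray!30] (2.5,1) -- (2.5,0.5) arc (90:0:0.5) -- (3.5,0) -- (3.5,0.5) arc (270:180:0.5) -- cycle;
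\draw[thick, red] (2.5,0.5) arc (90:0:0.5);
\draw[thick, red] (3.5,0.5) arc (270:180:0.5);
\draw[dotted] (0,1) -- (1,0);
\draw[thick] (2.5,1) -- (3.5,0);
\foreach \x in {0,2.5} {
\draw (\x,0) rectangle (\x+1,1);
\draw (\x,1) node[above left] {$-$} (\x+1,1) node[above right] {$+$};
\draw (\x,0) node[below left] {$+$} (\x+1,0) node[below right] {$-$};
}
\draw (0.5,-0.3) node {$\0$} (3,-0.3) node {$\1$};
\end{tikzpicture}
\caption{Basic sutures, with $R_-$ shaded. The bit says whether the negative diagonal is present.}
\label{fig:basic}
\end{figure}

A \emph{quadrangulation} cuts the non-vacuum components of $\Sigma$ into squares, along arcs with disjoint interiors which join vertices of opposite sign. One always exists: cut along non-separating arcs of this kind until only discs remain, and then cut squares off the discs. Given a quadrangulation with $n$ squares, each $n$-bit string $x$ determines \emph{basic sutures} $\Gamma_x$, which are of type $x_i$ on the $i$th square and consist of a single arc on each vacuum component.

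A \emph{morphism} $\phi : (\Sigma,V) \To (\Sigma',V')$ is a continuous map which embeds the interior of $\Sigma$ and each boundary edge. Any two arcs among the boundary edges of $\Sigma'$ and the images of those of $\Sigma$ must coincide or meet at most at endpoints, and $\phi(V_+) \cup V'_+$ must be disjoint from $\phi(V_-) \cup V'_-$. A \emph{decorated morphism} $(\phi,\Gamma_c)$ has in addition a set of sutures $\Gamma_c$ on the complement of the image. It takes sutures $\Gamma$ on $\Sigma$ to sutures $\phi(\Gamma) \cup \Gamma_c$ on $\Sigma'$, preserving the signs of regions.

\begin{defn}
An \emph{SQFT} is a functor assigning a $\Z_2$-vector space $\V(\Sigma,V)$ to each occupied surface and a linear map $\D_{\phi,\Gamma_c}$ to each decorated morphism, together with an element $c(\Gamma) \in \V(\Sigma,V)$ for each isotopy class of sutures, such that:
\begin{enumerate}
\item[(A1)] A quadrangulation with $n$ squares gives an isomorphism $\bV^{\otimes n} \To \V(\Sigma,V)$, $x \mapsto c(\Gamma_x)$.
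\item[(A2)] $\D_{\phi,\Gamma_c}(c(\Gamma)) = c(\phi(\Gamma) \cup \Gamma_c)$.
\item[(A3)] If $\V(\Sigma,V)$ is graded via (A1), with $\deg \0 = -1$ and $\deg \1 = 1$, then $c(\Gamma)$ lies in degree $e(\Gamma)$.
\end{enumerate}
\end{defn}

Here (A1) combines the first and third conditions of \cite[definition 8.1]{Itsy}.

\subsection{Algebra of the vacuum and the hexagon}
\label{sec:relations}

Relations between suture elements are local. Suppose several sets of sutures agree outside an occupied disc $W$ in the interior of $\Sigma$. The inclusion of $W$, with the common sutures outside, is a decorated morphism. So by (A2), any linear relation among the suture elements on $W$ also holds on $\Sigma$.

\begin{lem}
\label{lem:circle}
If a closed component $\gamma$ of $\Gamma$ bounds a disc containing no other suture, then $c(\Gamma) = 0$.
\end{lem}

\begin{proof}
The region on the other side of $\gamma$ abuts some other suture, since each component of $\Sigma$ contains a suture which is an arc. Join $\gamma$ to such a neighbouring suture by a path across this region. A neighbourhood of the disc and the path is a vacuum, carrying one arc and one circle. These sutures have Euler class $\pm 2$. But the vector space of the vacuum is $\bV^{\otimes 0}$, which lies in degree $0$. So their suture element vanishes, and by locality so does $c(\Gamma)$.
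\end{proof}

Now take a hexagon with negative vertices $v_0, v_1, v_2$. Let $\Delta_i$ be the sutures whose negative region consists of a half-disc at each negative vertex, and a band joining the two half-discs which do not contain $v_i$. See figure \ref{fig:hexagon}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\hexstate{0}{210}{$\Delta_0$}
\hexstate{3}{330}{$\Delta_1$}
\hexstate{6}{90}{$\Delta_2$}
\hexstate{9}{330,90}{two bands}
\hexstate{12}{210,330,90}{three bands}
\end{tikzpicture}
\caption{Sutures on the hexagon.}
\label{fig:hexagon}
\end{figure}

\begin{lem}[Bypass relation]
\label{lem:bypass}
$c(\Delta_0) = c(\Delta_1) + c(\Delta_2)$.
\end{lem}

\begin{proof}
Let $\{i,j,k\} = \{0,1,2\}$, and quadrangulate the hexagon by the long diagonal from $v_k$. Then $\Delta_i$ and $\Delta_j$ are the basic sutures $\0\1$ and $\1\0$, in some order. Hence the three elements $c(\Delta_i)$ are nonzero and pairwise distinct. By (A3) they lie in the degree $0$ part of $\bV^{\otimes 2}$, which is a plane over $\Z_2$. Such a plane has exactly three nonzero vectors, and each is the sum of the other two.
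\end{proof}

\section{Graphs and sutures}
\label{sec:graphs}

\subsection{Definitions}

\begin{defn}
A \emph{graph} in $(\Sigma,V)$ is a finite graph $G$ embedded in $\Sigma$, such that $G \cap \partial \Sigma = V_-$ and each point of $V_-$ is a node of $G$. A \emph{state} of $G$ is an assignment $x$ of a bit $x_e$ to each edge $e$.
\end{defn}

We say ``node'' to avoid confusion with the vertices $V$. Loops, multiple edges and isolated nodes are allowed. Nodes outside $V_-$ are \emph{internal}.

Thicken each node of $G$ to a disc (a half-disc at points of $V_-$), and each edge to a band. For a state $x$, take all the discs, together with the bands of those edges with $x_e = \1$. Their union is the negative region of a set of sutures $\Gamma_G(x)$. The states form a basis of $\bV^{\otimes E(G)}$, which has one factor for each edge, so we obtain a linear map
\[
Z_G : \bV^{\otimes E(G)} \To \V(\Sigma,V), \qquad Z_G(x) = c(\Gamma_G(x)).
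\]
An ambient isotopy of $G$ does not change $Z_G$, so we may always take graphs to be piecewise linear.

The negative region of $\Gamma_G(x)$ is a regular neighbourhood of the set $G_x$ formed by all the nodes and the edges with $x_e = \1$. Its isotopy class is unaffected by adding a \emph{whisker} to $G_x$, that is, an arc with one endpoint on $G_x$ and otherwise disjoint from $G_x \cup \partial \Sigma$. Thus:
\begin{enumerate}
\item[(W)] $Z_G(x)$ depends only on the subset $G_x$ of $\Sigma$, and is unchanged when whiskers are successively added to this subset.
\end{enumerate}

\subsection{Spines of quadrangulations}

The \emph{spine} of a quadrangulation is the graph $H$ whose nodes are the points of $V_-$, and whose edges are the diagonals joining the two negative corners of each square. By figure \ref{fig:basic}, $\Gamma_H(x)$ is the basic set of sutures $\Gamma_x$. So \emph{$Z_H$ is the isomorphism of} (A1).

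Moreover, \emph{$\Sigma$ deformation retracts onto $H$}. Indeed, the diagonals cut the squares into triangles, each with one positive corner. The triangles at a given positive vertex form a fan between two boundary edges, and we push this fan onto its base in $H$. A vacuum component retracts onto its negative vertex.

\subsection{Building decorated morphisms with graphs}

\begin{prop}
\label{prop:morphism}
Let $(\phi,\Gamma_c) : (\Sigma,V) \To (\Sigma',V')$ be a decorated morphism, and let $H$ be the spine of a quadrangulation of $(\Sigma,V)$. Then there is a graph $G$ in $(\Sigma',V')$ such that, for every state $x$ of $H$,
\[
\D_{\phi,\Gamma_c} (Z_H(x)) = Z_G(x \otimes \1 \otimes \cdots \otimes \1).
\]
\end{prop}

\begin{proof}
The bands of $H$ lie in the interior of $\Sigma$, so $\phi$ embeds them as disjoint bands $B_1, \ldots, B_n$ in the interior of $\Sigma'$. Let $R_x$ be the negative region of $\phi(\Gamma_H(x)) \cup \Gamma_c$, and let $R = R_{\0 \cdots \0}$. Then $R_x$ is obtained from $R$ by attaching those $B_i$ with $x_i = \1$.

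The compact surface $R$ has no closed components. It is therefore a regular neighbourhood of a finite $1$-complex $S$ in its interior, and $R \setminus S$ is a collar of $\partial R$. Mark on $\partial R$ the points of $V'_-$, one in each arc of $R \cap \partial \Sigma'$, and also the endpoints of the cores of all the $B_i$. Join each marked point to $S$ by an edge running across the collar, these edges having disjoint interiors. Finally, add the core of each $B_i$ as an edge $d_i$. This gives a graph $G$ in $(\Sigma',V')$.

Give $d_i$ the bit $x_i$, and every other edge the bit $\1$. Up to isotopy, the nodes and the edges other than the $d_i$ thicken to $R$, and $d_i$ thickens to $B_i$. So the negative region of this state is isotopic to $R_x$, and the result follows from (A2).
\end{proof}

Note that nothing was assumed about $\Gamma_c$, or about how $\phi$ identifies boundary edges.

\section{Collapsing}
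\label{sec:collapse}

\subsection{Elementary move operators}

A \emph{triangular face} of a graph $G$ is an embedded closed disc in $\Sigma$, with interior disjoint from $G$, whose boundary is a cycle of three edges of $G$.

\begin{lem}
\label{lem:moves}
Let $G'$ be obtained from a graph $G$ by one of the following moves.
\begin{enumerate}
\item[(i)] Delete one side of a triangular face.
\item[(ii)] Delete an internal node of degree one, together with its edge.
\item[(iii)] Erase an internal node of degree two lying on two distinct edges, merging them into one edge.
\end{enumerate}
Then $Z_G = Z_{G'} \circ a$, where $a$ is a general digital annihilation operator. It acts respectively as $a_\0$ on three factors, as $a_\1$ on one factor, or as $a_\1$ on two factors.
\end{lem}

\begin{proof}
Fix the bits on all edges not involved in the move, and omit them from the notation.

(i) Let the sides be $e_0, e_1, e_2$, where $e_0$ is deleted. Their three bands, together with the part of the face outside the node discs, form a disc in the interior of $\Sigma$. A small neighbourhood of this disc is a hexagon as in figure \ref{fig:hexagon}, outside which the sutures do not depend on the three bits. We claim that
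\begin{align*}
Z_G(\0 \, x_1 x_2) &= Z_{G'}(x_1 x_2), \\
Z_G(\1\0\0) &= Z_{G'}(\1\0) + Z_{G'}(\0\1), \\
Z_G(\1\1\0) = Z_G(\1\0\1) &= Z_{G'}(\1\1), \\
Z_G(\1\1\1) &= 0.
\end{align*}
The first line holds by definition, and the second by lemma \ref{lem:bypass} and locality. For the third, whichever two bands are present, the sutures in the hexagon are three arcs each cutting off one positive vertex; so the three choices give isotopic sutures. For the fourth, the three bands enclose a disc bounded by a closed suture, and lemma \ref{lem:circle} applies. These four lines say that $Z_G = Z_{G'} \circ a_\0$.

(ii) If the edge is present, it is a whisker, so $Z_G(\1) = Z_{G'}(1)$ by (W), where $1 \in \bV^{\otimes 0}$ is the empty string. If it is absent, the node is isolated, so $Z_G(\0) = 0$ by lemma \ref{lem:circle}. Thus $Z_G = Z_{G'} \circ a_\1$.

(iii) If both edges are present, they form the merged edge. If just one is present, it is a whisker. If neither is, the node is isolated. So by (W) and lemma \ref{lem:circle},
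\[
Z_G(\1\1) = Z_{G'}(\1), \qquad Z_G(\1\0) = Z_G(\0\1) = Z_{G'}(\0), \qquad Z_G(\0\0) = 0,
\]
and again $Z_G = Z_{G'} \circ a_\1$.
\end{proof}

\subsection{Collapsing onto a spine}

\begin{prop}
\label{prop:collapse}
Let $G$ be any graph in $(\Sigma,V)$, and let $H$ be the spine of any quadrangulation of $(\Sigma,V)$. Then
\[
Z_G = Z_H \circ \alpha \circ \kappa,
\]
where $\kappa$ is a composition of digital creation operators, and $\alpha$ is a composition of the annihilation operators of lemma \ref{lem:moves}.
\end{prop}

\begin{proof}
Push each arc of $\partial \Sigma \setminus V_-$ slightly into the interior, keeping its ends fixed and avoiding $G \cup H$. This shrinks $\Sigma$ to a subsurface $K$ with $G \cup H \subset K$ and $K \cap \partial \Sigma = V_-$. Both $H$ and $K$ are deformation retracts of $\Sigma$, so $H \hookrightarrow K$ is a homotopy equivalence. Triangulate $K$ so that every node and edge of $G$ and of $H$ is a subcomplex. The $1$-skeleton $L$ is then a graph in $(\Sigma,V)$.

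\bigskip

\noindent \emph{Creation.} Regard $G$, subdivided, as a subgraph of $L$. Enlarge it to a subgraph $G^+$ containing every node of $L$, by repeatedly adding an edge from a node already reached to a new one. This is possible because every component of $L$ meets $V_- \subset G$. Within each edge $e$ of $G$ choose one edge $\hat{e}$ of $L$.

Given a state $x$ of $G$, define a state $\kappa(x)$ of $L$ by putting $x_e$ on each $\hat{e}$, putting $\1$ on the other edges of $G^+$, and putting $\0$ on all remaining edges. The map $\kappa$ only appends fixed bits, so it is a composition of creation operators. The set $L_{\kappa(x)}$ is obtained from $G_x$ by successively adding whiskers: first what remains of each edge $e$ with $x_e = \0$ after removing the interior of $\hat{e}$, and then the edges added in forming $G^+$. By (W), $Z_G = Z_L \circ \kappa$.

\bigskip

\noindent \emph{Annihilation.} It remains to reduce $L$ to $H$ by the moves of lemma \ref{lem:moves}. Starting from $M = K$, we shrink a subcomplex $M \supset H$, keeping $H \hookrightarrow M$ a homotopy equivalence, and follow its $1$-skeleton.

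Suppose $M$ contains a triangle. Let $z$ be the mod $2$ boundary of the sum of all the triangles of $M$. Then $z \neq 0$, since $H_2(M;\Z_2) \cong H_2(H;\Z_2) = 0$. A nonzero cycle in the graph $H$ is nonzero in $H_1(H;\Z_2) \cong H_1(M;\Z_2)$, whereas $z$ bounds in $M$. So $z$ contains an edge outside $H$. This edge lies on an odd number of triangles of $M$, hence, as we are in a surface, on exactly one. Remove the interiors of this edge and this triangle. This is an elementary collapse of $M$, and changes its $1$-skeleton by move (i). Repeat until no triangles remain.

Now $M$ is a graph, and the quotient $M/H$, in which all of $H$ is crushed to one point, is contractible and hence a tree. If $M \neq H$, this tree has a leaf other than the crushed point. That leaf is an internal node of $M$ of degree one, and we remove it by move (ii). Repeat until only the subdivided graph $H$ remains. Finally, erase the subdivision points by move (iii). By lemma \ref{lem:moves}, $Z_L = Z_H \circ \alpha$.
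\end{proof}

We can now give the precise form of theorem \ref{thm:main}.

\begin{thm}
\label{thm:precise}
Let $(\phi,\Gamma_c) : (\Sigma,V) \To (\Sigma',V')$ be any decorated morphism. In any SQFT, identify $\V(\Sigma,V)$ and $\V(\Sigma',V')$ with tensor powers of $\bV$ by means of any two quadrangulations. Then $\D_{\phi,\Gamma_c}$ is given by a sequence of digital creation operators, followed by a sequence of general digital annihilation operators, each acting on at most three factors.
\end{thm}

\begin{proof}
Let $H$ and $H'$ be the two spines, so that the map in question is $Z_{H'}^{-1} \circ \D_{\phi,\Gamma_c} \circ Z_H$. By proposition \ref{prop:morphism}, $\D_{\phi,\Gamma_c} \circ Z_H = Z_G \circ \kappa'$ for some graph $G$ in $(\Sigma',V')$ and some composition of creation operators $\kappa'$. By proposition \ref{prop:collapse}, $Z_G = Z_{H'} \circ \alpha \circ \kappa$. Hence
\[
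Z_{H'}^{-1} \circ \D_{\phi,\Gamma_c} \circ Z_H = \alpha \circ \kappa \circ \kappa'. \qedhere
\]
\end{proof}

\addcontentsline{toc}{section}{References}

\small

\begin{thebibliography}{9}

\bibitem{Fink}
E. Fink, \emph{Combinatorial sutured TQFT as exterior algebra}, arXiv:1210.0238.

\bibitem{Honda}
K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem{HKM}
K. Honda, W. H. Kazez and G. Mati\'{c}, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{Massot}
P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'{a}th--Szab\'{o} contact invariants}, Math. Ann. \textbf{353} (2012), 1351--1376.

\bibitem{Itsy}
D. V. Mathews, \emph{Itsy bitsy topological field theory}, Ann. Henri Poincar\'{e} \textbf{15} (2014); numbering follows arXiv:1201.4584.

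\bibitem{Twisty}
D. V. Mathews, \emph{Twisty itsy bitsy topological field theory}, arXiv:1401.6263.

\bibitem{RS}
C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Thistlethwaite}
M. B. Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology \textbf{26} (1987), 297--309.

\bibitem{Whitehead}
J. H. C. Whitehead, \emph{Simplicial spaces, nuclei and $m$-groups}, Proc. London Math. Soc. (2) \textbf{45} (1939), 243--327.

\end{thebibliography}

\end{document}
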